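\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}{Condition}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Tail Chain of a Hidden Time Series:\\
A Short Proof by Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a heavy-tailed hidden Markov chain $(Y_t)_{t\in\Z}$ given an
extreme value of an observable series $(X_t)_{t\in\Z}$. Ehlert, Fiebig,
Jan\ss en and Schlather showed that the rescaled chain behaves in the limit
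like a multiplicative random walk on both sides of a finite time window. We
give a short, self-contained proof of their result in full generality. It
consists of one forward limit and the reversal of a single transition.
Segers' two-sided limit theorem for a single chain, on which the original proof
rests, is not used, nor is the time change formula. We close with the
GARCH$(1,1)$ example.

\medskip\noindent\textbf{Keywords} GARCH processes $\cdot$ hidden Markov model
$\cdot$ regular variation $\cdot$ tail chain $\cdot$ time reversal

\smallskip\noindent\textbf{Mathematics Subject Classification} 60G70 $\cdot$ 60J05
\end{abstract}

\section{Introduction}\label{s:intro}
In many models for asset returns, the GARCH family among them, the data are
driven by a volatility process that cannot be observed. One would like to know
what an extreme observation reveals about this hidden process. Following Ehlert,
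Fiebig, Jan\ss en and Schlather~\cite{EFJS}, let $(Y_t)_{t\in\Z}$ and
$(X_t)_{t\in\Z}$ be stationary real-valued time series with
\begin{equation}\label{model}
Y_t=\Phi(Y_{t-1},\epsilon_t),\qquad
X_t=\Psi(Y_t,\epsilon_{t+1},\dots,\epsilon_{t+s}),\qquad t\in\Z,
\end{equation}
where $s\ge1$ and $\Phi,\Psi$ are measurable. The innovations $\epsilon_t$ are
i.i.d.\ with values in a measurable space $\mathbb S$, and $(\epsilon_j)_{j>t}$
is independent of $(Y_j)_{j\le t}$ for every $t$. The object of interest is the
weak limit, as $x\to\infty$, of
\begin{equation}\label{question}
\law\bigl((Y_t/x)_{t\in\Z}\bigm| |X_0|>x\bigr).
\end{equation}

For $X_t=Y_t$ this limit is the tail chain, cf.\ \cite{smith,perfekt} for its
forward part and Segers~\cite{segers} for the two-sided version. The main result
of \cite{EFJS}, their Proposition~4.1, says that for general $\Psi$ the limit
has the same transitions outside the window $\{0,\dots,s\}$. The difficulty lies
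in the negative times. The proof in \cite{EFJS} starts from the two-sided
theorem \cite[Theorem~5.2]{segers}, which itself depends on a shift identity
proved by a double induction, cf.\ \cite[Proposition~4.2]{segers}. In a further
induction the condition $\{|X_0|>x\}$ is then exchanged for
$\{|Y_0|>\delta x\}$ and back again, and two auxiliary estimates control the
errors as $\delta\to0$. The later treatment of a single chain in \cite{JS}
relies on the general theory of tail processes and the time change formula
of~\cite{BS}; cf.\ also \cite{trees} for Markov trees. We know of no other proof
for the hidden model.

We shall use none of these results. Instead, we take an arbitrary accumulation
point of \eqref{question} and compute its transition probabilities.
Accumulation points exist by Section~\ref{s:existence}. In
Section~\ref{s:unique} we find their law from a time $t\le0$ onwards, on the
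event that the value at time $t$ is not zero. This only requires running
\eqref{model} forwards. In Section~\ref{s:form} we compare the formulas for
$t-1$ and $t$, which gives the backward transition in the single
computation~\eqref{key}. Section~\ref{s:garch} treats the GARCH$(1,1)$ example.
The proof needs only textbook measure theory, the portmanteau theorem and the
theorems of Prohorov and Skorokhod.

The ingredients have predecessors. Conditioning at the earliest time under
consideration is a device of \cite{segers,BS} that also appears in
\cite[Lemma~4.2]{EFJS}. Forward limits are written as a power law measure
followed by a Markov kernel in \cite{RZ}. The time change formula is explained
through an infinite tail measure in \cite{PS,trees}, and reversing a chain with
respect to an excessive measure is classical, cf.\ \cite{hunt,nagasawa}. Our
contribution is to apply this reversal directly to the accumulation points
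of~\eqref{question}.

\section{Existence of Accumulation Points}\label{s:existence}
Throughout, $(Y_t)_{t\in\Z}$ and $(X_t)_{t\in\Z}$ are as in \eqref{model}. The
first assumption concerns the marginal tails.

\begin{condition}\label{c1}
There are $\alpha>0$, $p\in[0,1]$ and $C\in(0,\infty)$ such that, for all $u>0$
and as $x\to\infty$,
\[
\frac{P(|Y_0|>ux)}{P(|Y_0|>x)}\to u^{-\alpha},\qquad
\frac{P(Y_0>x)}{P(|Y_0|>x)}\to p,\qquad
\frac{P(|X_0|>x)}{P(|Y_0|>x)}\to C.
\]
\end{condition}

Put $p_1=p$ and $p_{-1}=1-p$. By stationarity, Condition~\ref{c1} gives
\begin{equation}\label{tails}
\lim_{x\to\infty}\frac{P(\tau Y_t>ux)}{P(|X_0|>x)}=C^{-1}p_\tau u^{-\alpha},
\qquad t\in\Z,\ \tau=\pm1,\ u>0.
\end{equation}
Let $\nu$ be the measure on $\R$ with $\nu\{0\}=0$ and
$\nu\{y:\tau y>u\}=p_\tau u^{-\alpha}$. Sequence spaces carry the product
topology, so that weak convergence means convergence of the finite-dimensional
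distributions.

\begin{proposition}\label{p:tight}
Under Condition~\ref{c1}, every sequence $x_k\to\infty$ has a subsequence along
which \eqref{question} converges weakly to the law of a process
$W=(W_t)_{t\in\Z}$. Any such limit satisfies
$P(\tau W_t>u)\le C^{-1}p_\tau u^{-\alpha}$ for $t\in\Z$, $\tau=\pm1$, $u>0$.
\end{proposition}

\begin{proof}
The ratio in \eqref{tails} is an upper bound for
$P(\tau Y_t/x>u\mid |X_0|>x)$. Hence each coordinate is tight along $(x_k)$,
which amounts to tightness in $\R^\Z$. Prohorov's theorem gives the subsequence,
and the portmanteau theorem gives the bound.
\end{proof}

We call such a process $W$ an \emph{accumulation point}. To describe it we
assume that $\Phi$ and $\Psi$ are asymptotically linear on each half-line. We
set $\sign(0)=1$.

\begin{condition}\label{c2}
There are real functions $\phi$ on $\mathbb S\times\{-1,1\}$ and $\psi$ on
$\mathbb S^s\times\{-1,1\}$ such that, for all $e\in\mathbb S$ and
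$v\in\mathbb S^s$,
\[
\frac{\Phi(xw(x),e)}{x}\to w\,\phi(e,\sign w),\qquad
\frac{\Psi(xw(x),v)}{x}\to w\,\psi(v,\sign w)
\]
whenever $x\to\infty$ and $w(x)\to w\in\R$.
\end{condition}

As pointwise limits, $\phi$ and $\psi$ are measurable. Conditions~\ref{c1}
and~\ref{c2} are implied by their namesakes in \cite{EFJS}, where in addition
$X_0$ is tail-balanced and $e,v$ may vary with $x$. We next recall the
transitions of the limit process.

\begin{definition}[cf.\ {\cite[Sections 3 and 4]{segers}}]\label{d:steps}
Let $M_0$ be independent of the innovations with $P(M_0=\tau)=p_\tau$,
$\tau=\pm1$, and let $M_1=M_0\,\phi(\epsilon_1,M_0)$. Let $\law(M_0,M_{-1})$ be
\emph{adjoint} to $\law(M_0,M_1)$, that is,
\begin{equation}\label{adjoint}
E\bigl[\min(aM_0,bM_1)_+^\alpha\bigr]=E\bigl[\min(aM_{-1},bM_0)_+^\alpha\bigr],
\qquad a,b\in\R,
\end{equation}
where $y_+=\max(y,0)$. For $i=\pm1$, let $A_i$ and $B_i$ be independent and
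distributed as $M_i/M_0$ given $M_0=1$ and given $M_0=-1$, respectively. With
$h(y,a,b)=y\,(a\one_{\{y>0\}}+b\one_{\{y<0\}})$, define Markov kernels on $\R$ by
\[
K(y,\cdot)=\law\bigl(h(y,A_1,B_1)\bigr),\qquad
K^*(y,\cdot)=\law\bigl(h(y,A_{-1},B_{-1})\bigr).
\]
\end{definition}

The adjoint law was constructed in \cite{segers}; for completeness we verify its
existence in the Appendix. If $p_\tau=0$, the laws given $M_0=\tau$ may be chosen
freely. The choice has no effect on our results, because by
Proposition~\ref{p:tight} no accumulation point visits $\{y:\tau y>0\}$. We may
therefore assume in all cases that
\begin{equation}\label{K}
K(y,\cdot)=\law\bigl(y\,\phi(\epsilon_1,\sign y)\bigr),\qquad y\in\R.
\end{equation}

\section{Uniqueness Away from Zero}\label{s:unique}
Condition~\ref{c2} suggests a linearized version of \eqref{model}. For $t\le0$
and $y\in\R$ define a path $Z^{t,y}=(Z_j)_{j\ge t}$ and an observation
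$\xi^{t,y}$ by
\begin{gather*}
Z_t=y,\qquad Z_j=Z_{j-1}\,\phi(\epsilon_j,\sign Z_{j-1}),\quad j>t,\\
\xi^{t,y}=Z_0\,\psi(\epsilon_1,\dots,\epsilon_s,\sign Z_0).
\end{gather*}
Both are measurable functions of $y$ and $(\epsilon_j)_{j>t}$, and
\begin{equation}\label{homogeneous}
\xi^{t,y}=|y|\,\xi^{t,\sign y}.
\end{equation}
We write $W_{\ge t}=(W_j)_{j\ge t}$.

\begin{lemma}\label{l:forward}
Let Conditions~\ref{c1} and~\ref{c2} hold, let $W$ be an accumulation point and
let $t\le0$. If $f(w_t,w_{t+1},\dots)\ge0$ is measurable and vanishes for
$w_t=0$, then
\begin{equation}\label{forward}
E f(W_{\ge t})=C^{-1}\int E\bigl[f(Z^{t,y})\one_{\{|\xi^{t,y}|>1\}}\bigr]\,\nu(dy).
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the limit along $(x_k)$. Suppose first that $f$ is bounded and
continuous and vanishes for $|w_t|\le\eta$, where $\eta>0$. Then $Ef(W_{\ge t})$
is the limit of
\begin{equation}\label{switch}
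\frac{P(|Y_t|>\eta x_k)}{P(|X_0|>x_k)}\,
E\Bigl[f\bigl((Y_j/x_k)_{j\ge t}\bigr)\one_{\{|X_0|>x_k\}}
\Bigm| |Y_t|>\eta x_k\Bigr].
\end{equation}
By \eqref{tails}, the first factor tends to $C^{-1}\eta^{-\alpha}$, and the laws
$\law(Y_t/x_k\mid |Y_t|>\eta x_k)$ converge weakly to the restriction of
$\eta^\alpha\nu$ to $\{|y|>\eta\}$. By Skorokhod's theorem we can realize these
laws and their limit by random variables $U_k\to U$ a.s., which we take
independent of the innovations.

Since $(\epsilon_j)_{j>t}$ is independent of $Y_t$ and $t\le0$, running
\eqref{model} from the value $x_kU_k$ at time $t$ produces the conditional law
of $((Y_j)_{j\ge t},X_0)$ in \eqref{switch}. After division by $x_k$, these
variables converge a.s.\ to $(Z^{t,U},\xi^{t,U})$, by Condition~\ref{c2} applied
to one coordinate after another. Moreover, $P(|\xi^{t,U}|=1)=0$, because $U$ has
no atoms and, by \eqref{homogeneous}, for fixed innovations at most two values
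of $y$ satisfy $|\xi^{t,y}|=1$. By dominated convergence, \eqref{switch} tends to
$C^{-1}\eta^{-\alpha}E[f(Z^{t,U})\one_{\{|\xi^{t,U}|>1\}}]$, which is the
right-hand side of \eqref{forward}.

The indicator of any open subset of $\{w_t\neq0\}$ is an increasing limit of
functions of the kind just treated. Thus the two sides of \eqref{forward} define
finite measures on $\{w_t\ne0\}$ that agree on open sets, and hence coincide.
\end{proof}

\begin{remark}\label{r:unique}
The case $t=0$ shows that all accumulation points have the same law
$\law(W_0)$, with
\[
P(W_0\ne0)=C^{-1}E\bigl[|\psi(\epsilon_1,\dots,\epsilon_s,M_0)|^\alpha\bigr].
\]
If this number is $1$, then they also have the same law $\law(W_{\ge0})$, and
Condition~\ref{c3} below holds. This is the uniqueness criterion of
\cite[Section~3]{EFJS}.
\end{remark}

\section{Form of the Limit Process}\label{s:form}
On the event $\{W_0=0\}$, Lemma~\ref{l:forward} does not determine
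$W_1,\dots,W_s$. As in \cite{EFJS}, convergence within this window is therefore
a hypothesis.

\begin{condition}\label{c3}
As $x\to\infty$, the laws $\law(Y_0/x,\dots,Y_s/x\mid |X_0|>x)$ converge weakly
to the law of a random vector $(Y^{(X)}_0,\dots,Y^{(X)}_s)$.
\end{condition}

We can now state the main result.

\begin{proposition}[{\cite[Proposition 4.1]{EFJS}}]\label{p:main}
Under Conditions~\ref{c1}, \ref{c2} and~\ref{c3}, for all integers $m,n\ge0$,
\[
\lim_{x\to\infty}\law\Bigl(\frac{Y_{-m}}{x},\dots,\frac{Y_{s+n}}{x}
\Bigm| |X_0|>x\Bigr)=\law\bigl(Y^{(X)}_{-m},\dots,Y^{(X)}_{s+n}\bigr),
\]
where the vector in Condition~\ref{c3} is extended by
\begin{align*}
Y^{(X)}_t&=h\bigl(Y^{(X)}_{t-1},A_t,B_t\bigr),\qquad t>s,\\
Y^{(X)}_t&=h\bigl(Y^{(X)}_{t+1},A_t,B_t\bigr),\qquad t<0.
\end{align*}
The pairs $(A_t,B_t)$ are independent of each other and of
$(Y^{(X)}_0,\dots,Y^{(X)}_s)$. They are distributed as $(A_1,B_1)$ for $t>s$ and
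as $(A_{-1},B_{-1})$ for $t<0$, cf.\ Definition~\ref{d:steps}.
\end{proposition}

Before the proof we restate \eqref{adjoint}: it says that $K^*$ is the time
reversal of $K$ with respect to $\nu$, away from zero.

\begin{lemma}\label{l:dual}
On $(\R\setminus\{0\})^2$ we have $\nu(dy)K(y,dz)=\nu(dz)K^*(z,dy)$.
\end{lemma}

\begin{proof}
We have $\nu=\int_0^\infty\law(rM_0)\,\alpha r^{-\alpha-1}dr$, and
$K(r\tau,\cdot)=\law(rM_1\mid M_0=\tau)$ if $r>0$ and $p_\tau>0$. Hence the first
measure assigns to the set $\{(y,z):ay>1,\ bz>1\}$ the mass
\begin{equation}\label{polar}
\int_0^\infty P\bigl(r\min(aM_0,bM_1)>1\bigr)\,\alpha r^{-\alpha-1}dr
=E\bigl[\min(aM_0,bM_1)_+^\alpha\bigr]\le|a|^\alpha.
\end{equation}
In the same way the second measure assigns to it
$E[\min(aM_{-1},bM_0)_+^\alpha]$. These finite numbers are equal by
\eqref{adjoint}. For $a,b\in\R$ the sets in question form a $\pi$-system that
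generates the Borel sets of $(\R\setminus\{0\})^2$, and countably many of them
cover this space. So the measures coincide there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Let $W$ be any accumulation point, reached along $(x_k)$. We claim that
\begin{align}
\law(W_t\mid W_0,\dots,W_{t-1})&=K(W_{t-1},\cdot), && t>s,\label{future}\\
\law(W_{t-1}\mid W_{\ge t})&=K^*(W_t,\cdot), && t\le0.\label{past}
\end{align}
By Condition~\ref{c3}, $(W_0,\dots,W_s)$ is distributed as
$(Y^{(X)}_0,\dots,Y^{(X)}_s)$. The claim then identifies
$\law(W_{-m},\dots,W_{s+n})$ as the asserted limit. Since $W$ is arbitrary,
convergence follows from Proposition~\ref{p:tight}.

Let $t>s$. Then $X_0,Y_0,\dots,Y_{t-1}$ are functions of
$Y_0,\epsilon_1,\dots,\epsilon_{t-1}$. So, given $|X_0|>x_k$, the innovation
$\epsilon_t$ keeps its law and is independent of $(Y_0,\dots,Y_{t-1})/x_k$.
Realize the conditional laws of these vectors by an a.s.\ convergent sequence,
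and take $\epsilon_t$ independent of it. By Condition~\ref{c2}, the next
coordinate $\Phi(Y_{t-1},\epsilon_t)/x_k$ then converges a.s.\ to
$W_{t-1}\,\phi(\epsilon_t,\sign W_{t-1})$. In view of \eqref{K}, this proves
\eqref{future}.

Let $t\le0$. Fix a Borel set $\Gamma$ of sequences $(w_j)_{j\ge t}$ and put
\[
H(z)=C^{-1}P\bigl(Z^{t,z}\in\Gamma,\ |\xi^{t,z}|>1\bigr),\qquad z\in\R.
\]
By \eqref{homogeneous} we have $H(0)=0$. The linearized model started from $y$
at time $t-1$ first moves to a point $z$ with law $K(y,\cdot)$, using only
$\epsilon_t$. It then continues as $(Z^{t,z},\xi^{t,z})$, using only the later
innovations. Therefore, for every Borel set $D\subset\R\setminus\{0\}$,
\begin{equation}\label{key}
\begin{aligned}
P(W_{t-1}\in D,\ W_{\ge t}\in\Gamma)
&=\int_D\nu(dy)\int K(y,dz)\,H(z)\\
&=\int\nu(dz)\,K^*(z,D)\,H(z)\\
&=E\bigl[K^*(W_t,D)\,\one_{\{W_{\ge t}\in\Gamma\}}\bigr].
\end{aligned}
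\end{equation}
The first equality is Lemma~\ref{l:forward} at time $t-1$. The second is
Lemma~\ref{l:dual}, which applies because $0\notin D$ and $H(0)=0$. The third is
Lemma~\ref{l:forward} at time $t$, which applies because $K^*(0,D)=0$.

As functions of $D$, the first and last terms of \eqref{key} are measures on
$\R$ with the same total mass $P(W_{\ge t}\in\Gamma)$. They agree on
$\R\setminus\{0\}$, so they agree on $\{0\}$ as well. This proves \eqref{past}.
\end{proof}

\begin{remark}
The proofs of \eqref{future} and \eqref{past} did not use Condition~\ref{c3}. If
that condition holds only along a sequence $x_k\to\infty$, then so does the
proposition, as was also noted in \cite{EFJS}. Further, \eqref{past} and
Remark~\ref{r:unique} show that $\law(Y_{-m}/x,\dots,Y_0/x\mid |X_0|>x)$
converges under Conditions~\ref{c1} and~\ref{c2} alone.
\end{remark}

\begin{remark}
For $X_t=Y_t$ we have $C=1$ and $\psi\equiv1$. By Lemma~\ref{l:forward}, $W_0$
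then has the law $\nu$ restricted to $\{|y|>1\}$, and $W_{\ge0}$ is a Markov
chain with kernel $K$. Together with \eqref{past} this is the back-and-forth
tail chain of \cite{segers}. Thus the version of \cite[Theorem~5.2]{segers} that
serves as an input in \cite{EFJS} is obtained here as a special case.
\end{remark}

\section{The GARCH$(1,1)$ Case}\label{s:garch}
Let the innovations be standard normal, and let $Y_t=\sigma_t\ge0$ and
$X_t=\zeta_t$ be the stationary solution of
\[
\sigma_t^2=\alpha_0+(\alpha_1\epsilon_t^2+\beta_1)\sigma_{t-1}^2,\qquad
\zeta_t=\sigma_t\epsilon_{t+1},
\]
where $\alpha_0,\alpha_1>0$, $\beta_1\ge0$ and $\alpha_1+\beta_1<1$. Put
$A=(\alpha_1\epsilon_1^2+\beta_1)^{1/2}$ and let $\alpha>0$ solve
$E[A^\alpha]=1$. It is known that $P(\sigma_0>x)\sim cx^{-\alpha}$ for some
$c>0$ and that $P(|\zeta_0|>x)\sim E[|\epsilon_1|^\alpha]\,P(\sigma_0>x)$, cf.\
\cite{MS}. So Condition~\ref{c1} holds with $p=1$ and
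$C=E[|\epsilon_1|^\alpha]$. Condition~\ref{c2} holds with
$\phi(e,\tau)=\tau(\alpha_1e^2+\beta_1)^{1/2}$ and $\psi(e,\tau)=e$, and
Condition~\ref{c3} follows from Remark~\ref{r:unique}. By
Lemma~\ref{l:forward}, for measurable $f\ge0$,
\[
Ef\bigl(Y^{(X)}_0,Y^{(X)}_1\bigr)
=C^{-1}\int_0^\infty E\bigl[f(y,yA)\one_{\{y|\epsilon_1|>1\}}\bigr]\,
\alpha y^{-\alpha-1}dy.
\]
Proposition~\ref{p:main} extends this pair in both directions by independent
factors. The forward factors are distributed as $A$, and by \eqref{construction}
below the backward factors satisfy $Ef(A_{-1})=E[A^\alpha f(1/A)]$. This is the
volatility tail chain of \cite[Section~6]{EFJS}, where our $\alpha$ is written
$2\alpha$.

\section*{Appendix}
\paragraph{Existence of the adjoint law in Definition \ref{d:steps}.}
The construction is that of \cite[Proposition~3.1 and Lemma~5.1]{segers}.
Proposition~\ref{p:tight} and Lemma~\ref{l:forward} do not involve $M_{-1}$, so
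we may apply them here. Let $W$ be an accumulation point for the observation
$X_t=Y_t$, for which $C=1$ and $\psi\equiv1$. Integrating as in \eqref{polar}
and using Lemma~\ref{l:forward} at time $-1$, we get for $\tau=\pm1$
\[
q_\tau:=E\bigl[(\tau M_1)_+^\alpha\bigr]
=\int K(y,\{z:\tau z>1\})\,\nu(dy)
=P(W_{-1}\ne0,\ \tau W_0>1)\le p_\tau.
\]
Consequently, with the expectation taken over $\{M_1\ne0\}$,
\begin{equation}\label{construction}
\int f\,d\mu^*=\sum_{\tau=\pm1}
\Bigl(E\bigl[(\tau M_1)_+^\alpha\,f(\tau,M_0/|M_1|)\bigr]
+(p_\tau-q_\tau)f(\tau,0)\Bigr)
\end{equation}
defines a probability measure $\mu^*$ on $\{-1,1\}\times\R$ with first marginal
$\law(M_0)$. For $f(\tau,w)=\min(aw,b\tau)_+^\alpha$ the right-hand side equals
$E[\min(aM_0,bM_1)_+^\alpha]$. Hence $\law(M_0,M_{-1}):=\mu^*$
satisfies~\eqref{adjoint}.

\end{document}
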